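\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\sN}{\mathsf N}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
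\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\const}{const}

\begin{document}

\title[Knapp--Stein kernels of non-Hermitian groups]{The Weyl transform of Knapp--Stein kernels for non-Hermitian groups with a Heisenberg parabolic subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple Lie group with a parabolic subgroup whose unipotent radical is a Heisenberg group. For Hermitian $G$, Frahm, Weiske and Zhang computed the Weyl transform of the kernel of the Knapp--Stein operator $I(\nu)\to I(-\nu)$. We compute it for all non-Hermitian real groups, with and without the sign character, and for complex groups. The result is an explicit function of two commuting operators on the Fock space, the Casimir operator of the Levi factor and the parity operator. For non-Hermitian real groups the formula holds on the half-plane $\Re\nu<1$, and we show that this half-plane is optimal.
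\end{abstract}

\maketitle

\section*{Introduction}

The Knapp--Stein operators of a degenerate principal series govern its reducibility and its unitarity. In the non-compact picture they are convolution operators on a nilpotent group, and one would like to know their Fourier transforms. For an abelian group the Fourier transform is a scalar function. For a Heisenberg group it is an operator on a Fock space, the Weyl transform of the kernel, and this operator commutes with the metaplectic action of the Levi factor.

Cowling \cite{Cow} found this operator for $\mathrm{SU}(1,n)$, and Frahm, Weiske and Zhang \cite{FWZ} found it for all Hermitian groups. In that setting the Fock space is a discrete sum of highest weight modules. A recursion links the eigenvalues on consecutive summands, and one eigenvalue is given by an integral. For a non-Hermitian group the kernel is singular along a hypersurface and the Fock space has continuous spectrum. Zhang \cite[Section 1.3]{Zha23} raises the problem for quaternionic groups and points out the second obstacle. The purpose of this paper is to remove the Hermitian hypothesis.

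\subsection*{Statement of the results}

Let $\fg$ be a non-Hermitian real simple Lie algebra with a Heisenberg parabolic subalgebra $\fm+\mathfrak a+\mathfrak n$. These algebras are listed in Table~\ref{tab}, along with structure constants $d,\kappa_1,\kappa_2,\eta$. The opposite unipotent radical is $\bar N=V\times\RR$, where $V$ is a symplectic space of dimension $2d$ with an $\fm$-invariant quartic form $\Omega$. The Knapp--Stein kernels are
\[
u_{\alpha,\eps}=|u|^\alpha(\sgn u)^\eps,\qquad u(v,t)=t^2-\Omega(v),\qquad \eps\in\ZZ/2\ZZ .
\]
Throughout, $\alpha$, the induction parameter $\nu$ and a third parameter $s$ are related by
\[
\alpha=\frac{\nu-d-1}{2},\qquad s=\frac{\nu+1}{2}=\alpha+\frac d2+1 .
\]
Let $\sigma_\lambda$ ($\lambda\in\RR^\times$) be the representation of $\bar N$ on the Fock space $\cF_\lambda$, and let $\Pi$ be the parity operator $\zeta(z)\mapsto\zeta(-z)$. Let $\cC$ be the Casimir operator of $\fm$ in the metaplectic representation, normalized and shifted as in \eqref{eq:C}. It is self-adjoint. We write $\cC=D^2$; only even functions of $D$ will occur. Put $(z_0,z_1,z_2,z_3)=(1,1+\kappa_1,1+\kappa_2,\frac{d+1}2)$ and
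\begin{align*}
g(s)&=2^{2d+1}\pi^{d-\frac52}\,4^\alpha\prod_{i=0}^3\Gamma(\alpha+z_i),\\
\psi_\eps(s)&=\begin{cases}\sin\pi s\,\big(1-(-1)^\eps\cos\pi\alpha\big)&\text{for }\fg\simeq\fsl(n,\RR),\\
\sin\pi\alpha\,\big(\cos\pi\eta-(-1)^\eps\cos\pi s\big)&\text{otherwise.}\end{cases}
\end{align*}

\begin{thmalph}[see Section~\ref{sec:main}]\label{thm:A}
On the half-plane $\Re\nu<1$,
\[
\sigma_\lambda(u_{\alpha,\eps})=|\lambda|^{-\nu}g(s)\,\psi_\eps(s)\,\Gamma(1-s+D)\,\Gamma(1-s-D)\,\big(\cos\pi D-(-1)^\eps\,\Pi\cos\pi s\big)
\]
as meromorphic families of operators from the smooth vectors $\cF_\lambda^\infty$ to $\cF_\lambda$.
\end{thmalph}

With suitable structure constants, the same expression gives the eigenvalues found in \cite{FWZ} (see Remark~\ref{rem:herm}). So one formula covers all real simple Lie algebras with a Heisenberg grading, except for $\mathfrak{sp}(n,\RR)$, where $\Omega=0$.

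For $\Re\nu\geq1$ the matrix coefficients of $\sigma_\lambda(u_{\alpha,\eps})$ are determined by meromorphic continuation. In contrast to the Hermitian case, they do not in general come from an operator on the Fock space.

\begin{thmalph}[see Lemma~\ref{lem:spec} and Section~\ref{sec:range}]\label{thm:B}
On each eigenspace of $\Pi$, the spectrum of $\cC$ is the union of $(-\infty,0]$ and a subset of $\{k^2/4;\,k\geq1\}$, and it is absolutely continuous on $(-\infty,0)$. For all but countably many $\nu$ with $\Re\nu>1$ and $\Re\nu\notin2\ZZ+1$, the operator $\sigma_\lambda(u_{\alpha,\eps})$ does not map $\cF^\infty_\lambda$ into $\cF_\lambda$.
\end{thmalph}

For a complex simple Lie algebra the kernels are $u^\alpha\bar u^{\alpha'}$ with $\alpha-\alpha'\in\ZZ$, and $\cC$ is a normal operator. We put $s'=\alpha'+\frac d2+1$ and $\cC^*=D'^2$, and we take the structure constants of the split real form.

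\begin{thmalph}[see Section~\ref{sec:complex}]\label{thm:C}
Let $\fg$ be complex simple and not symplectic, and let $\sigma$ have central character $e^{-i(t+\bar t)}$. For $\Re(s+s')<2$,
\[
\sigma(u^\alpha\bar u^{\alpha'})=(-1)^{\alpha-\alpha'}2\pi(4\pi)^{2d}\,4^{\alpha+\alpha'}\prod_{i=0}^3\frac{\Gamma(\alpha+z_i)}{\Gamma(1-\alpha'-z_i)}\cdot\frac{\Gamma(1-s+D)\Gamma(1-s-D)}{\Gamma(s'+D')\Gamma(s'-D')}\,\Pi
\]
as meromorphic families of operators on the smooth vectors.
\end{thmalph}

The proofs do not use a decomposition of the Fock space. We replace the recursion in the spectral parameter by a recursion in $\nu$, which comes from a Bernstein--Sato identity. Together with unitarity on the imaginary axis, it determines the Weyl transform up to a trigonometric polynomial with operator coefficients. This polynomial is then found from its behaviour at infinity, from the poles of the kernel, and from one special value. As an application we obtain a positive weight for the invariant Hermitian form on $-1<\nu<1$ (see Corollary~\ref{cor:pos}).

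We do not determine which of the numbers $k^2/4$ are eigenvalues. In type $A$ the Levi factor has further characters, which we do not consider.

\subsection*{Relation to other work}

The closest earlier result is \cite[Theorem 3.1]{FWZ}. Our Theorem~\ref{thm:BS} extends the Bernstein--Sato identity \cite[Theorem 5.1]{FWZ} to all types, with a different proof. The fourth order operator in it goes back to Barchini--Kable--Zierau \cite{BKZ}. The Fourier transformed picture for non-Hermitian groups is due to Frahm \cite{Fra}, who used it to construct minimal representations. Reducibility and complementary series have been studied in the compact picture in \cite{Zha22,Zha23,FHWZ,vH}.

The idea of combining a $b$-function with growth estimates to obtain a trigonometric polynomial is taken from the work of Sato--Shintani \cite{SaSh} on prehomogeneous vector spaces. We apply it to operators, by means of complex interpolation. The operator $D$ behaves like the infinitesimal character of a representation of $\mathrm{SL}(2)$. This agrees with the dual pairs of Mao--Rallis \cite{MR}; see also \cite{HS}. For orthogonal groups, our multiplier resembles the gamma factor of the doubling method \cite{LR} for $\mathrm{SL}(2)$ or its double cover. We do not use these connections.

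\subsection*{Notation}
\begin{itemize}
\item $|x|^\alpha_\eps=|x|^\alpha(\sgn x)^\eps$ and $\kappa_0=0$. In all cases $\kappa_1+\kappa_2=\frac d2$.
\item $\alpha^*=-d-1-\alpha$ is the value of $\alpha$ that belongs to $-\nu$, that is, to $1-s$.
\item $\cF=\cF_1$, $T_\eps(s)=\sigma_1(u_{\alpha,\eps})$ and $S_\eps(s)=T_\eps(s)/g(s)$.
\item $\cG(s)=\Gamma(1-s+D)\Gamma(1-s-D)$.
\item $\cF_{[r]}$ is the spectral subspace of $\cF$ on which $|\cC|\leq r$.
\item $\fg$ is called \emph{odd orthogonal} if $\fg\simeq\fso(p,q)$ with $p+q$ odd.
\end{itemize}

\section{Preliminaries}

\subsection{Heisenberg gradings and the quartic invariant}

Let $\fg=\fg_{-2}\oplus\dots\oplus\fg_2$ be a Heisenberg grading, with $\fg_2=\RR E$, $\fg_{-2}=\RR F$ and grading element $H=[E,F]$. Let $\mathfrak a=\RR H$, and let $\fm$ be the centralizer of $E$ in $\fg_0$. On $V=\fg_{-1}$ define $\omega$ and $\Omega$ by
\[
[v,w]=\omega(v,w)F,\qquad \tfrac1{4!}\ad(v)^4E=\Omega(v)F .
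\]
We identify $(v,t)$ with $\exp(v+tF)$. The Haar measure on $\bar N$ is $dv\,dt$, where $dv$ is the Liouville measure of $\omega$. Let $\hat\partial$ be the symplectic gradient, so that $\omega(\hat\partial,w)=\partial_w$.

Until Section~\ref{sec:complex}, $\fg$ is one of the algebras in Table~\ref{tab}. We use three known facts. The first two are Freudenthal's description of $V$; see \cite{Fra,SS}.

\begin{enumerate}
\item[(F1)] There are coordinates $v=(a,x,y,b)\in\RR\oplus J\oplus J^*\oplus\RR$ with $\omega=da\wedge db+\sum dx_i\wedge dy_i$ and
\[
\Omega(v)=\tfrac14(ab+\langle x,y\rangle)^2+a\,\sN(y)+b\,\sN'(x)+\Omega'(x,y).
\]
Here $\sN,\sN'$ are cubic forms and $\Omega'$ has bidegree $(2,2)$. Up to a linear change of variables, $\sN$ is the form in Table~\ref{tab}. For $\fsl(n,\RR)$ only the first term is present.
\item[(F2)] Let $\fg\not\simeq\fsl(n,\RR)$. Then $V$ is irreducible under $\fm$, and the $\fm$-invariant polynomials on $V$ are the polynomials in $\Omega$. There is an abelian subalgebra $\fm_1\simeq J$ of $\fm$ such that $(Y,a,y,b)\mapsto e^Y(a,0,y,b)$, with $Y\in\fm_1$ and $a\neq0$, is a diffeomorphism onto $\{a\neq0\}$.
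\item[(F3)] We have $\Omega(\hat\partial)\Omega^k=b_\Omega(k)\Omega^{k-1}$, where
\[
b_\Omega(k)=k(k+\kappa_1-\tfrac12)(k+\kappa_2-\tfrac12)(k+\tfrac d2-1).
\]
\end{enumerate}
For $\fsl(n,\RR)$, (F3) is elementary. In the other cases the roots of $b_\Omega$ are listed in \cite{Kim}. The leading coefficient is $\Omega(\hat\partial\Omega)/\Omega^3$, which equals $1$ by evaluation at $(a,0,0,b)$.

\subsection{Intertwining operators}

Let $G$ be the adjoint group and $I(\nu)=\operatorname{Ind}_P^G(1\otimes e^\nu\otimes1)$, where $\nu$ is identified with $\nu(H)$. In the non-compact picture, the Knapp--Stein operator $A_\nu:I(\nu)\to I(-\nu)$ is $f\mapsto f*u_{\alpha,0}$ by \cite[Proposition 3.3.1]{Fra}. The kernel $u_{\alpha,1}$ plays the same role for the sign character by which $M$ acts on $E$.

Let $f_\nu$ be the spherical vector, and define $c(s)$ by $A_\nu f_\nu=c(s)f_{-\nu}$. By \cite{KS}, we have $A_{-\nu}A_\nu=c(s)c(1-s)$, and $A_\nu/c(s)$ is unitary on $L^2(\bar N)$ for $\nu\in i\RR\setminus\{0\}$. The function $c(s)$ is computed in Appendix~\ref{app}.

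\begin{lemma}\label{lem:c}
Let $\ell(s)=g(s)\psi_0(s)/c(s)$. Then $\ell(s)\ell(1-s)$ is a positive constant. If $\fg$ is not odd orthogonal, then $\ell(\frac12)>0$.
\end{lemma}

\begin{proof}
For $\fsl(n,\RR)$ and the split algebras of type $E$ we have $\psi_0=-4\sin\frac{\pi s}2\prod_{i=0}^2\sin\frac{\pi(\alpha+\kappa_i)}2$. By \eqref{eq:c1} and the duplication and reflection formulas, $\ell(s)$ is a positive multiple of
\[
32^\alpha\,\Gamma(s)\sin\frac{\pi s}2\,\prod_{i=0}^2\frac{\Gamma(\frac{\alpha+d+1-\kappa_i}2)}{\Gamma(\frac{\alpha^*+d+1-\kappa_i}2)} .
\]
In the other cases \eqref{eq:c2} shows that $\ell(s)$ is a positive multiple of
\[
4^\alpha\,\frac{\Gamma(\alpha+d)}{\Gamma(\alpha^*+d)}\cdot\Gamma(s+\eta)\Gamma(s-\eta)(\cos\pi\eta-\cos\pi s).
\]
The first claim now follows from the reflection formula. At $s=\frac12$, the product of the last three factors equals $\pi$ if $\eta\notin\frac12+\ZZ$ or $\eta=\frac12$. This gives the second claim.
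\end{proof}

\subsection{The Weyl transform}

Let $\sigma_\lambda$ be the irreducible unitary representation of $\bar N$ with central character $e^{-i\lambda t}$. For $\phi,\phi'\in\cF_\lambda^\infty$, the function $\langle\sigma_\lambda(v,0)\phi,\phi'\rangle$ is a Schwartz function of $v$. So every $w\in\mathcal S'(V)$ defines an operator $\int w(v)\sigma_\lambda(v,0)\,dv$ from $\cF^\infty_\lambda$ to $\cF^{-\infty}_\lambda$, and we call $w$ its \emph{symbol}. A computation in the Schr\"odinger model gives
\begin{equation}\label{eq:parity}
\int_V\sigma_1(v,0)\,dv=(4\pi)^d\,\Pi .
\end{equation}

The Weyl transform $\sigma_\lambda(u_{\alpha,\eps})$ is the operator with symbol $\int u_{\alpha,\eps}(v,t)e^{-i\lambda t}\,dt$. This symbol is well defined because $u_{\alpha,\eps}$ is homogeneous under the dilations $(v,t)\mapsto(rv,r^2t)$. Indeed, fix $\chi\in C_c^\infty(0,\infty)$ with $\int\chi(\lambda)\lambda^{-1}d\lambda=1$. For $\lambda=1$, the value of the symbol on $\Phi\in\mathcal S(V)$ is
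\begin{equation}\label{eq:symbol}
\Big\langle u_{\alpha,\eps},\int_0^\infty\chi(\lambda)\lambda^{2\alpha+d}e^{-i\lambda t}\Phi(\sqrt\lambda\,v)\,d\lambda\Big\rangle .
\end{equation}
The test function is a Schwartz function on $\bar N$. It is entire in $\alpha$ and has polynomial growth in vertical strips.

Dilations and complex conjugation reduce Theorems~\ref{thm:A} and~\ref{thm:B} to $\lambda=1$, and they account for the factor $|\lambda|^{-\nu}$. From now on $\lambda=1$. Since $u$ is real and $u(x^{-1})=u(x)$, we have $T_\eps(s)^*=T_\eps(\bar s)$. Moreover, $T_\eps(s)$ commutes with $\Pi$ and with $\fm$.

Apply $A_\nu$ to a function whose Weyl transform is a fixed rank one operator times a bump function of $\lambda$, as in \cite[Lemma 3.3]{FWZ}. The Plancherel formula then shows that $T_0(s)/c(s)$ is unitary for $\Re s=\frac12$, $s\ne\frac12$. By Lemma~\ref{lem:c}, there is a constant $K>0$ with
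\begin{equation}\label{eq:unitary}
S_0(s)S_0(1-s)=S_0(s)S_0(s)^*=K\,\psi_0(s)\psi_0(1-s)\qquad(\Re s=\tfrac12).
\end{equation}

\subsection{The Casimir operator}\label{sec:cas}

Use $\omega$ to view $\Omega$ as an element of $S^4V$. Let $\Omega(\nabla)$ be its symmetrization, a left-invariant differential operator on $\bar N$. Put
\begin{equation}\label{eq:C}
\cL=4\,\Omega(\nabla)-\big(\tfrac d4+\kappa_1\kappa_2\big)\partial_t^2,\qquad \cC=-\lambda^{-2}d\sigma_\lambda(\cL).
\end{equation}
The quartic $\Omega(v)$ is a non-zero multiple of the Killing form evaluated on the moment map $\frac12\ad(v)^2E\in\fm$. The metaplectic action of $\fm$ is the Weyl quantization of the moment map. Hence $\cC$ is an affine function of the Casimir operator of $\fm$ for the Killing form of $\fg$.

In a unitary representation, symmetric central elements of the enveloping algebra have commuting self-adjoint closures. Every dense subspace of smooth vectors that is invariant under the group is a core for them \cite{NS,Pou,Seg}. So $\cC$ is self-adjoint, and $\cF^\infty$ is a core for every polynomial in $\cC$. For $\Re s=\frac12$, the bounded operator $S_0(s)$ commutes with the spectral projections of $\cC$.

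\section{A Bernstein--Sato identity}

\begin{theorem}\label{thm:BS}
We have
\[
\big(\cL-(s-1)^2\partial_t^2\big)u_{\alpha,\eps}=-4\alpha(\alpha+\kappa_1)(\alpha+\kappa_2)(\alpha+\tfrac{d-1}2)\,u_{\alpha-1,\eps+1}.
\]
\end{theorem}

\begin{proof}
The left-invariant vector field of $w\in V$ is $\partial_w+\frac12\omega(v,w)\partial_t$, and its two summands commute. Therefore $\Omega(\nabla)$ is obtained by expanding $\Omega(\hat\partial+\frac12v\partial_t)$ with all derivatives on the right. We claim that for $k\geq0$ and any function $\varphi(t)$,
\begin{equation}\label{eq:three}
\Omega(\nabla)(\Omega^k\varphi)=b_\Omega(k)\Omega^{k-1}\varphi-\tfrac14k(2k+d)\Omega^k\varphi''+\tfrac1{16}\Omega^{k+1}\varphi^{(4)} .
\end{equation}

For $\fsl(n,\RR)$, write $\Omega=\frac14h^2$ with $h=x\cdot y$ and $x,y\in\RR^d$. Let $\Box=\partial_x\cdot\partial_y$, and let $E_x,E_y$ be the Euler operators. Then $4\Omega(\nabla)$ is the normally ordered square of $-\Box+\frac12(E_y-E_x)\partial_t+\frac14h\partial_t^2$. The operator $E_y-E_x$ annihilates functions of $h$, and its normally ordered square is $(E_y-E_x)^2-E_x-E_y$. Since $\Box h^j=j(j+d-1)h^{j-1}$, we obtain \eqref{eq:three}.

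In the other cases, the coefficient of $\varphi^{(j)}$ is an invariant polynomial of degree $4k-4+2j$. By (F2), it vanishes for odd $j$ and is a multiple of $\Omega^{k-1+j/2}$ for even $j$. The cases $j=0,4$ are clear. For $j=2$, the value at $v$ depends only on the $2$-jet of $\Omega$ at $v$. By (F1), the $2$-jet at $(a,0,0,b)$ is the same as for $\fsl(d+2,\RR)$. This proves \eqref{eq:three}.

Now apply \eqref{eq:three} to $u^\alpha=\sum_k\binom\alpha k(-\Omega)^kt^{2j}$, where $j=\alpha-k$ and $t$ is large. Comparing coefficients of $(-\Omega)^kt^{2j-2}$ reduces the theorem on this region to
\begin{multline*}
(k+\kappa_1+\tfrac12)(k+\kappa_2+\tfrac12)(k+\tfrac d2)+k(j^2-\tfrac14)\\
+(j-\tfrac12)\big(k(2k+d)+(\alpha+\tfrac d2)^2+\tfrac d4+\kappa_1\kappa_2\big)=(\alpha+\kappa_1)(\alpha+\kappa_2)(\alpha+\tfrac{d-1}2).
\end{multline*}
This holds because $\kappa_1+\kappa_2=\frac d2$. After division by $u^{\alpha-4}$, the identity of the theorem is polynomial in $(v,t,\alpha)$. So it holds wherever $u\neq0$. It therefore holds on $\bar N$ for $\Re\alpha>5$, and for all $\alpha$ by meromorphic continuation.
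\end{proof}

The factor on the right-hand side is $-g(s)/g(s-1)$. In view of \eqref{eq:symbol}, we obtain the following.

\begin{corollary}\label{cor:rec}
For $\phi,\phi'\in\cF^\infty$, the function $\langle S_\eps(s)\phi,\phi'\rangle$ is entire. The function $\langle T_\eps(s)\phi,\phi'\rangle$ has polynomial growth in vertical strips, away from the real axis. Moreover,
\begin{equation}\label{eq:rec}
S_{\eps+1}(s-1)=-S_\eps(s)\big((s-1)^2-\cC\big).
\end{equation}
\end{corollary}

\section{Poles of the intertwining kernel}

The kernel has fewer poles than $g(s)$. For $j\in\ZZ$, put $\Gamma_j(z)=\Gamma(\frac z2)$ if $j$ is even and $\Gamma_j(z)=\Gamma(\frac{z+1}2)$ if $j$ is odd. For $j\in\frac12+\ZZ$, put $\Gamma_j=\Gamma$. Define
\[
L_\eps(\alpha)=\Gamma_\eps(\alpha+1)\times\begin{cases}
\Gamma_\eps(\alpha+1)&\text{for }\fsl(n,\RR),\\
\Gamma_{\eps+1}(\alpha+\frac53)\,\Gamma_\eps(\alpha+\frac43)&\text{for }\fg_{2(2)},\\
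\Gamma_{\eps+\eta}(\alpha+1+\kappa_1)\,\Gamma_\eps(\alpha+1+\kappa_2)&\text{otherwise.}\end{cases}
\]

\begin{proposition}\label{prop:poles}
The family $u_{\alpha,\eps}/L_\eps(\alpha)$ is entire on $\bar N\setminus\{0\}$. After division by $\Gamma(\alpha+\frac{d+1}2)$ it is entire on $\bar N$.
\end{proposition}

Let $\Theta_\eps(\alpha)$ be a product of factors $\Gamma_{\eps+j}(\alpha+z)$. We say that a real function $h$ has \emph{type} $\Theta$ if $|h|_\eps^\alpha/(\Gamma_\eps(\alpha+1)\Theta_\eps(\alpha))$ is entire for both $\eps$. This is a local property. It is preserved by changes of coordinates, by adding dummy variables, and by multiplying $h$ by a non-vanishing smooth function.

\begin{lemma}\label{lem:type}
\begin{enumerate}
\item A non-degenerate quadratic form in $n$ variables with signature $n_+-n_-=2j$ has type $\Gamma_{\eps+j}(\alpha+\frac n2)$.
\item If a non-constant polynomial $h(y)$ has type $\Theta_\eps(\alpha)$, then $xx'+h(y)$ has type $\Theta_\eps(\alpha+1)$.
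\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be a non-constant polynomial and $\varphi$ a test function. Put $I(\xi)=\int e^{i\xi h}\varphi$. The Fourier transform of $|x|^\alpha_\eps$ gives
\[
\langle|h|_\eps^\alpha,\varphi\rangle=\const\cdot2^\alpha\frac{\Gamma_\eps(\alpha+1)}{\Gamma_\eps(-\alpha)}\int_\RR|\xi|_\eps^{-\alpha-1}I(\xi)\,d\xi ,
\]
with the usual regularization at $\xi=0$. The integral over $|\xi|<1$ is holomorphic for $\Re\alpha<0$. The integral $M_\eps(\alpha)$ over $|\xi|>1$ is holomorphic near $\Re\alpha\geq0$, because $I(\xi)=O(|\xi|^{-\delta})$ for some $\delta>0$. So $h$ has type $\Theta$ if and only if all the functions $M_\eps/\Theta_\eps$ are entire.

In (1), stationary phase gives $I(\xi)\sim|\xi|^{-n/2}e^{i\pi j\sgn(\xi)/2}\sum_ka_k\xi^{-k}$, and the claim follows.

In (2), stationary phase in $(x,x')$ gives an expansion $\sum_k|\xi|^{-1}\xi^{-k}I_k(\xi)$, where the $I_k$ are oscillatory integrals with phase $h$. Its $k$-th term contributes at most the poles of $\Theta_{\eps+k}(\alpha+1+k)$. These are among the poles of $\Theta_\eps(\alpha+1)$.
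\end{proof}

\begin{lemma}\label{lem:origin}
Let $w_\alpha$ be a meromorphic family of distributions on $\RR^n$ which is holomorphic on $\RR^n\setminus\{0\}$. Suppose that $w_\alpha$ is homogeneous of degree $k\alpha$, $k\neq0$, for a dilation with positive weights. Then all poles are simple, and each residue is a homogeneous distribution supported at $0$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the Euler operator of the dilation. The Laurent coefficients at $\alpha_0$ satisfy $(\mathcal E-k\alpha_0)w_j=kw_{j-1}$, and they are supported at $0$ for $j<0$. At a multiple pole, the leading coefficient would lie in both the kernel and the image of $\mathcal E-k\alpha_0$ on the distributions supported at $0$. This is impossible, because $\mathcal E$ is semisimple on that space.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poles}]
We first show that $\sN$ has type $\Gamma_{\eps+\eta}(\alpha+\kappa_1)\Gamma_\eps(\alpha+\kappa_2)$ for $\fg\not\simeq\fsl(n,\RR)$, with $\eta$ replaced by $1$ for $\fg_{2(2)}$.

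For $\sN=y^3$, the poles are those of $\Gamma_\eps(3\alpha+1)$, and the claim follows. For $\sN=y_0Q(y')$ it follows from Lemma~\ref{lem:type}(1).

Let $\sN$ be the determinant on $\Herm_3(\mathbb K)$. The group preserving $\sN$ acts irreducibly, so each $y\neq0$ is conjugate to a point with $y_{11}\neq0$. Near such a point, the Schur complement expresses $\sN$ as $y_{11}$ times a quadratic form in $m+2$ coordinates, of signature $\pm2\eta$. So $\sN$ has type $\Gamma_{\eps+\eta}(\alpha+\frac m2+1)$ away from $0$. By Lemma~\ref{lem:origin}, any further pole is simple, with an invariant residue supported at $0$. This residue is the $k$-th power of the invariant cubic differential operator applied to $\delta$, up to a scalar. Homogeneity gives $\alpha=-m-1-k$, and the behaviour under $y\mapsto-y$ gives $k\equiv\eps$ mod $2$. This accounts for the factor $\Gamma_\eps(\alpha+m+1)$.

We turn to $u$. It does not vanish at $(0,t)$ for $t\neq0$, so let $v\neq0$. For $\fsl(n,\RR)$, $u$ is locally a product of two coordinates. Otherwise we may assume $a\neq0$ by irreducibility. In the coordinates of (F2),
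\[
u=(t-\tfrac12ab)(t+\tfrac12ab)-a\,\sN(y).
\]
Thus $u/a=xx'-\sN(y)$, where $x,x'$ are coordinates replacing $t,b$. The first assertion follows from Lemma~\ref{lem:type}(2).

Finally, apply Lemma~\ref{lem:origin} to $u_{\alpha,\eps}/L_\eps(\alpha)$. A residue is even in $t$ and invariant under all linear maps that preserve $\Omega$. So it is a polynomial in $\Omega(\hat\partial)$ and $\partial_t^2$ applied to $\delta$. Its degree of homogeneity is then $4\alpha=-2d-2-4k$ with $k\in\ZZ_{\geq0}$. This proves the second assertion.
\end{proof}

\section{Weyl transform of the intertwining kernel}\label{sec:main}

In this section we prove Theorem~\ref{thm:A}. We first obtain the formula with an unknown operator $X$ in place of $\cos\pi D$, and then we identify $X$.

\subsection{Behaviour at infinity}

\begin{lemma}\label{lem:asym}
Let $\Re s=\frac12$ and $\Im s\to\pm\infty$. Then, in the weak operator topology,
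\[
\frac{S_0(s)}{\Gamma(1-s)^2\,\psi_0(s)\cos\pi s}\longrightarrow-\Pi .
\]
\end{lemma}

\begin{proof}
The symbol of $T_0(s)$ is $k_\alpha(\Omega(v))$, where $k_\alpha(w)=\int|t^2-w|^\alpha e^{-it}\,dt$. The operator $4w\partial_w^2+(2-4\alpha)\partial_w-\partial_t^2$ annihilates $|t^2-w|^\alpha$. Hence $4wk_\alpha''+(2-4\alpha)k_\alpha'+k_\alpha=0$. Put $F_z(w)={}_0F_1(z;-\frac w4)$. For non-real $\alpha$ and $\pm w>0$, it follows that
\begin{equation}\label{eq:bessel}
k_\alpha(w)=\gamma(\alpha)F_{\frac12-\alpha}(w)+\gamma_\pm(\alpha)|w|^{\alpha+\frac12}F_{\frac32+\alpha}(w),
\end{equation}
with coefficients that are analytic in $\alpha$. Letting $w\to0$ for $\Re\alpha>-\frac12$ and for $-1<\Re\alpha<-\frac12$, respectively, we find
\[
\gamma(\alpha)=-2\Gamma(2\alpha+1)\sin\pi\alpha,\qquad\gamma_\pm(\alpha)=\int_\RR|t^2\mp1|^\alpha dt .
\]
The $\gamma_\pm$ are sums of beta functions and have polynomial growth on vertical lines. By analytic continuation, \eqref{eq:bessel} with $w=\Omega(v)$ holds as an identity of distributions on $V$ for all non-real $\alpha$.

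Now let $\Im s\to\pm\infty$. Then $F_{\frac12-\alpha}(\Omega)$ and $F_{\frac32+\alpha}(\Omega)$ tend to $1$ in $C^\infty(V)$. Iterating (F3) shows that the distributions $\Omega_\pm^{\alpha+1/2}$ decrease faster than any power of $|\Im s|$, uniformly on bounded sets of test functions. Also $|\gamma(\alpha)|\asymp|\Im s|^{-d-1/2}$. So the symbol of $T_0(s)/\gamma(\alpha)$ tends to $1$ in $\mathcal D'(V)$.

By \eqref{eq:GK} we have $|c(s)|\asymp|\Im s|^{-d-1/2}$ as well, so the operators $T_0(s)/\gamma(\alpha)$ are uniformly bounded. Operators with Schwartz symbols are of trace class, so the symbols of a bounded family of operators are equicontinuous on $\mathcal S(V)$. Therefore the convergence holds in $\mathcal S'(V)$. By \eqref{eq:parity}, $T_0(s)/\gamma(\alpha)\to(4\pi)^d\Pi$ weakly.

It remains to compare the scalars. We have $\psi_0(s)\sim-\sin\pi\alpha\cos\pi s$. Stirling's formula gives $\prod_i\Gamma(\alpha+z_i)\sim\Gamma(s)^2\Gamma(\alpha+\frac12)\Gamma(\alpha+1)$. Hence $(4\pi)^d\gamma(\alpha)\sim-g(s)\Gamma(1-s)^2\psi_0(s)\cos\pi s$.
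\end{proof}

\subsection{A periodic function}

\begin{proposition}\label{prop:X}
There is a self-adjoint operator $X$ with $X^2=\cos^2\pi D$, commuting with $\Pi$ and with the spectral projections of $\cC$, such that on $\cF^\infty$
\begin{equation}\label{eq:X}
S_\eps(s)=\psi_\eps(s)\,\cG(s)\big(X-(-1)^\eps\Pi\cos\pi s\big)\qquad(\Re s<1,\ s\notin\RR).
\end{equation}
On each $\cF_{[r]}$, both $S_0(s)$ and $S_1(s)$ extend to holomorphic families of bounded operators for $\Re s<-\frac12$.
\end{proposition}

\begin{proof}
\emph{Step 1: Interpolation.} Fix $k\geq1$ and $\phi,\phi'\in\cF^\infty$. By \eqref{eq:unitary} and \eqref{eq:rec}, there are $C$ and $n$, independent of $\phi,\phi'$, such that
\begin{equation}\label{eq:PL}
\big|\Gamma(2-s)^4(2-s)^{-n}\langle S_0(s)\phi,\phi'\rangle\big|\leq C\,\|(1+\cC^2)^k\phi\|\,\|\phi'\|
\end{equation}
on the lines $\Re s=\frac12$ and $\Re s=\frac12-2k$. Between these lines the left-hand side has polynomial growth, by Corollary~\ref{cor:rec}. So \eqref{eq:PL} holds on the whole strip by the Phragm\'en--Lindel\"of principle.

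Since $\cF^\infty$ is a core for $(1+\cC^2)^k$, the operator $S_0(s)$ extends to the domain of $(1+\cC^2)^k$. In particular, it gives a family of bounded operators $\cF_{[r]}\to\cF$ which is holomorphic for $\Re s<\frac12$ and weakly continuous for $\Re s\leq\frac12$. By \eqref{eq:rec}, the same holds for $S_1(s)$ with $-\frac12$ in place of $\frac12$.

\emph{Step 2: Periodicity.} On $\cF_{[r]}$ the family $\cG(s)^{-1}$ is entire. Put $R(s)=S_0(s)\cG(s)^{-1}$. We have
\begin{equation}\label{eq:Grec}
\cG(s-1)=\cG(s)\big((s-1)^2-\cC\big),
\end{equation}
so \eqref{eq:rec} gives $R(s-2)=R(s)$. Thus $R$ extends to an entire periodic function. By \eqref{eq:PL} and Stirling's formula, it is $O(|s|^{n'}e^{3\pi|\Im s|})$ for some $n'$. Hence $R$ is a Laurent polynomial in $w=e^{i\pi s}$ with exponents between $-3$ and $3$. Its values on $\Re s=\frac12$ preserve $\cF_{[r]}$, commute with $\cC$ and $\Pi$, and satisfy $R(s)^*=R(\bar s)$. So the same is true for all $s$.

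The function $\psi_0$ is a Laurent polynomial in $w$ with extreme exponents $\pm2$. Put
\[
X(s)=R(s)/\psi_0(s)+\Pi\cos\pi s .
\]
On $\cF_{[r]}$ we have $\cG(s)/\Gamma(1-s)^2\to1$ as $\Im s\to\pm\infty$. So Lemma~\ref{lem:asym} shows that $X$ is a rational function of $w$ which is regular at $0$ and $\infty$.

The reflection formula gives $\cG(s)^{-1}\cG(1-s)^{-1}=\pi^{-2}(\cos^2\pi D-\cos^2\pi s)$. Therefore \eqref{eq:unitary} becomes
\begin{equation}\label{eq:RR}
\big(X(s)-\Pi\cos\pi s\big)\big(X(1-s)+\Pi\cos\pi s\big)=\cos^2\pi D-\cos^2\pi s .
\end{equation}
Here $K=\pi^2$, as one sees by letting $\Im s\to\infty$.

\emph{Step 3: $X$ has at most one pole modulo $2$, and it is simple.} The function $\psi_0$ has four zeros modulo $2$, counted with multiplicity. We must show that $R$ vanishes at three of them. By Proposition~\ref{prop:poles}, $S_0(s)$ is divisible by the entire function $L_0(\alpha)/\prod_{i=0}^2\Gamma(\alpha+z_i)$. The zeros of this function with $\Re s\ll0$ give the following zeros of $R$ modulo $2$.
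\begin{itemize}
\item For $\fsl(n,\RR)$: $\alpha\equiv0$ twice, $s\equiv0$ and $s\equiv1$.
\item For $\fg_{2(2)}$: $\alpha\equiv0$ and $\alpha\equiv\pm\frac13$.
\item For $\eta\in\ZZ$: $\alpha\equiv0$, $\alpha\equiv1$ and $s\equiv\eta$. Here we use that $\kappa_2$ is odd.
\end{itemize}
In each case these are zeros of $\psi_0$, with multiplicity.

There remains the case $\eta\in\frac12+\ZZ$. Here $d$ is odd and $\psi_0=\pm\cos^2\pi s$. On the lines $\Re s=\pm\frac12$ we have $X(1-s)=X(s)^*$ by periodicity. So the two factors in \eqref{eq:RR} are adjoint to each other. Hence they are locally bounded on these lines, and $X$ has no pole at all.

\emph{Step 4: $X$ is constant.} Equation \eqref{eq:RR} reads
\[
X(s)X(1-s)+\Pi\cos\pi s\,\big(X(s)-X(1-s)\big)=\cos^2\pi D .
\]
Divide by $\cos\pi s$ and let $\Im s\to\infty$. This shows that $X$ takes the same value at $w=0$ and $w=\infty$. By Step 3, $X=X_0+X_1/(w-w_0)$ with $w_0\neq0$, so $X_1=0$. Thus $X$ is a constant self-adjoint operator with $X^2=\cos^2\pi D$. The operators obtained for different $r$ are compatible.

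We have proved \eqref{eq:X} on $\cF_{[r]}$ for $\eps=0$ and $\Re s\leq\frac12$. The function
\[
|\Gamma(1-s+\mu)\Gamma(1-s-\mu)|\,(1+|\cos\pi\mu|)
\]
has polynomial growth in $\mu\in\RR\cup i\RR$, locally uniformly for non-real $s$ with $\Re s<1$. So the identity extends to $\cF^\infty$ by Step 1. The case $\eps=1$, $\Re s\leq-\frac12$ follows from \eqref{eq:rec}, \eqref{eq:Grec} and $\psi_1(s-1)=-\psi_0(s)$. Analytic continuation gives the full range.
\end{proof}

\subsection{The spectrum of the Casimir operator}

Let $Z=\frac12+\ZZ$ if $\fg$ is odd orthogonal, and $Z=\frac12\ZZ$ otherwise.

\begin{lemma}\label{lem:spec}
If $\mu>0$ and $\mu^2$ lies in the spectrum of $\cC$, then $\mu\in Z$. If $\fg$ is odd orthogonal, then $\ker\cC=0$. For $\phi\in\cF^\infty$, the spectral measure of $\phi$ has a real analytic density on $(-\infty,0)$.
\end{lemma}

\begin{proof}
By \eqref{eq:X},
\begin{equation}\label{eq:Gcont}
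\cG(s)=\frac{\Pi}{2\cos\pi s}\Big(\frac{S_1(s)}{\psi_1(s)}-\frac{S_0(s)}{\psi_0(s)}\Big).
\end{equation}
So $\langle\cG(s)\phi,\phi\rangle$ extends meromorphically from $\Re s<1$ to $\CC$, with real poles only. The zeros of the denominators lie in $Z$, except for $\fg_{2(2)}$. In that case $\psi_\eps$ also has simple zeros at $s\equiv\eps\pm\frac13$ mod $2$. For $s<1$ these are zeros of $S_\eps$, by Proposition~\ref{prop:poles}. Hence all poles with $s<1$ lie in $Z$.

Likewise, on $\cF_{[r]}$ the right-hand side of \eqref{eq:Gcont} is a holomorphic family of bounded operators for $\Re s<-\frac12$, $s\notin Z$. If $\mu^2<r$ lies in the spectrum and $\mu>0$, then the norm of $\cG(s)$ on $\cF_{[r]}$ tends to infinity as $s\to1-\mu$. This proves the first claim for $\mu>\frac32$.

For the rest we use a consequence of \eqref{eq:Grec}:
\begin{equation}\label{eq:res}
\cG(s)=\Gamma(3-2s)\big((1-s)^2-\cC\big)^{-1}+\mathcal R(s).
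\end{equation}
The remainder $\mathcal R(s)$ is a difference quotient of $\cG(s-1)$, viewed as a function of $\cC$. It has polynomial growth in $\cC$. It is holomorphic near any $s_0$ with $\Re s_0\leq1$ that has positive distance from the points $j\pm\mu$, where $j\in\ZZ_{\geq2}$ and $\mu^2$ lies in the spectrum.

Suppose that $\mu_0^2$ lies in the spectrum, with $\mu_0>0$ and $\mu_0\notin Z$. By what we have proved, we can take $\mu_0$ maximal in its class modulo $\ZZ$. Then \eqref{eq:res} applies at $s_0=1-\mu_0$. It shows that $\langle(z-\cC)^{-1}\phi,\phi\rangle$ has no singularity near $z=\mu_0^2$, in a neighbourhood independent of $\phi$. By Stieltjes inversion, $\mu_0^2$ is not in the spectrum. This contradiction proves the first claim.

At $s_0\in1+i\RR^\times$, \eqref{eq:res} shows that $\langle(z-\cC)^{-1}\phi,\phi\rangle$ continues holomorphically across $(-\infty,0)$ from either side. So the spectral measure has a real analytic density there.

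Finally let $\fg$ be odd orthogonal, so that \eqref{eq:res} applies at $s_0=1$. As $s\uparrow1$, the quantity $(1-s)^2\langle\cG(s)\phi,\phi\rangle$ tends to the squared norm of the projection of $\phi$ to $\ker\cC$. This limit is zero, because \eqref{eq:Gcont} is regular at $s=1$.
\end{proof}

It follows that \eqref{eq:X} also holds for real $s<1$ outside $Z$. To prove Theorem~\ref{thm:A}, it remains to show that $X=\cos\pi D$.

\subsection{Evaluation at $\nu=0$}\label{sec:zero}

Assume that $\fg$ is not odd orthogonal. By Lemma~\ref{lem:c}, $c(s)$ and $g(s)\psi_0(s)$ have poles of the same order at $s=\frac12$. This order exceeds that of $L_0(\alpha)$ by one:
\begin{itemize}
\item For $\fsl(n,\RR)$, the function $g\psi_0$ is $L_0(\alpha)\Gamma(s-\frac12)$ times a function that is regular and non-zero at $s=\frac12$.
\item For even $d$, the function $g\psi_0$ has a simple pole and $L_0$ is regular.
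\item For $\mathfrak f_{4(4)}$ the point is $\alpha=-4$. There $g$ has a triple pole, $\psi_0$ has a double zero, and $L_0$ is regular.
\end{itemize}
By Proposition~\ref{prop:poles}, $u_{\alpha,0}/c(s)$ is holomorphic at $s=\frac12$, and its value is supported at the origin. By homogeneity this value is a multiple of $\delta$. The unitary operators $A_\nu/c(s)$, $\nu\in i\RR\setminus\{0\}$, therefore converge weakly to a scalar as $\nu\to0$. They map $f_\nu$ to $f_{-\nu}$, so the scalar is $1$. Hence $T_0(s)/c(s)\to1$.

On $\cF_{[r]}$ we have
\[
\cG(s)^{-1}T_0(s)/c(s)=\ell(s)(X-\Pi\cos\pi s).
\]
Letting $s\to\frac12$ gives $\pi^{-1}\cos\pi D=\ell(\frac12)X$. Since $\ell(\frac12)>0$ and $X^2=\cos^2\pi D$, we conclude that $X=\cos\pi D$.

\subsection{The odd orthogonal case}

Here the argument above does not apply, and we use positivity of a residue instead. We have $V=W\oplus W$, where $W$ has odd dimension $d\geq3$ and carries an indefinite form $(\cdot|\cdot)$. Moreover,
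\[
\omega((x,y),(x',y'))=(x|y')-(x'|y),\qquad\Omega(x,y)=\tfrac14\big((x|y)^2-(x|x)(y|y)\big).
\]
Put $T^-=\frac12(T_0-T_1)$ and $S^-=T^-/g$. Then $T^-(s)$ is the Weyl transform of $(\Omega-t^2)_+^\alpha$.

\begin{lemma}\label{lem:odd}
The form $\Gamma(1-\frac d2)\operatorname{Res}_{s=1}T^-(s)$ is positive semidefinite on $\cF^\infty$.
\end{lemma}

\begin{proof}
Let $k_\vartheta(x,y)=(x_\vartheta,y_\vartheta)=(x\cos\vartheta+y\sin\vartheta,\,y\cos\vartheta-x\sin\vartheta)$. These rotations preserve $\omega$ and $\Omega$. Put $h_\vartheta=\frac12(x_\vartheta|y_\vartheta)$. The function $\vartheta\mapsto(x_\vartheta|x_\vartheta)$ has derivative $4h_\vartheta$. It has four zeros modulo $2\pi$ if $\Omega>0$, and none if $\Omega<0$. At each zero we have $\Omega=h_\vartheta^2$. So for $\Re\alpha>0$ there is an identity of measures
\[
(\Omega-t^2)_+^\alpha=\int_0^{2\pi}|h_\vartheta|\,(h_\vartheta^2-t^2)_+^\alpha\,\delta\big((x_\vartheta|x_\vartheta)\big)\,d\vartheta .
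\]
In polar coordinates $x=r\xi$, the measure $\delta((x|x))\,dx$ is $r^{d-3}dr\,d\xi$. Here $d\xi$ is a positive measure on a compact section $\Xi$ of the isotropic cone.

Let $\phi\in\cF^\infty$, and put $\Phi(v,t)=\int_0^{2\pi}\langle\sigma_1(k_\vartheta v,t)\phi,\phi\rangle\,d\vartheta$ and $h=\frac12(\xi|y)$. Substituting $rt$ for $t$, we obtain
\[
\langle T^-(s)\phi,\phi\rangle=\int_0^\infty r^{2\alpha+d-1}\int_\Xi\int_{W\times\RR}|h|(h^2-t^2)_+^\alpha\,\Phi(r\xi,y,rt)\,dy\,dt\,d\xi\,dr .
\]
The distribution $|h|(h^2-t^2)_+^\alpha=\sum_\pm\pm h(h+t)_\pm^\alpha(h-t)_\pm^\alpha$ is supported in $|t|\leq|h|$, and it is holomorphic for $\alpha\notin\ZZ$. The inner integrals are therefore smooth and rapidly decreasing in $r\geq0$. The point $s=1$ corresponds to $\alpha=-\frac d2\notin\ZZ$. The residue there is half the value of the inner integrals at $r=0$, namely
\[
\frac{\sqrt\pi}2\,\Gamma(1-\tfrac d2)\int_\Xi\Big\langle\frac{|h|^{2\alpha+2}}{\Gamma(\alpha+\frac32)}\Big|_{\alpha=-\frac d2},\ \Phi(0,\cdot,0)\Big\rangle\,d\xi .
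\]
The distribution in the bracket is a positive multiple of $\int_\RR|\rho|^{d-3}e^{i\rho h}\,d\rho$. The subspace $0\oplus W$ is Lagrangian, so $\Phi(0,\cdot,0)$ is a positive definite Schwartz function on $W$. By Bochner's theorem the bracket is non-negative.
\end{proof}

At $s=1$ the function $g$ has a simple pole. Its residue is negative, because $\Gamma(1-\frac d2)\Gamma(2-\frac d2)<0$. Also $\psi_0(0)=-\sin\frac{\pi d}2$ has the sign of $-\Gamma(1-\frac d2)$. So Lemma~\ref{lem:odd} says that $S^-(1)/\psi_0(0)$ is positive semidefinite.

By \eqref{eq:rec} we have $S^-(0)=-S^-(1)\cC$. Since $\psi_1=-\psi_0$, \eqref{eq:X} gives $S^-(0)=\psi_0(0)\cG(0)X$. Hence
\[
-\langle\cG(0)X\phi,\cC\phi\rangle=\langle S^-(1)\cC\phi,\cC\phi\rangle/\psi_0(0)\geq0\qquad(\phi\in\cF^\infty).
\]
Because $\cF^\infty$ is a core for all powers of $\cC$, this inequality extends to each $\cF_{[r]}$.

On the spectral subspace $\cC<0$, the operators $-\cC$, $\cG(0)$ and $\cos\pi D$ are positive and injective. So $X\geq0$ there, and therefore $X=\cos\pi D$. On the orthogonal complement, $\cos\pi D=0$ by Lemma~\ref{lem:spec}, so $X=0$ as well. This completes the proof of Theorem~\ref{thm:A}.\qed

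\begin{remark}\label{rem:herm}
Let $\fg\not\simeq\mathfrak{sp}(n,\RR)$ be Hermitian, and use the notation of \cite{FWZ}. Put
\[
(\kappa_1,\kappa_2,\eta)=\begin{cases}(0,\frac d2,1+\frac{p-q}2)&\text{for }\mathfrak{su}(p,q),\\(\frac{a_1}2,b_1+1,1+\frac{a_1}2)&\text{otherwise.}\end{cases}
\]
In the formula of Theorem~\ref{thm:A}, substitute $D=k+\eta-1$ and $\Pi=(-1)^k$. The result is independent of $\eps$. By the reflection formula it is, up to a positive constant, the eigenvalue on the $k$-th summand in \cite[Theorem 3.1]{FWZ}. Theorem~\ref{thm:BS} is an algebraic identity and holds for every real form. So \eqref{eq:rec} confirms that $\cC=(k+\eta-1)^2$ on that summand.
\end{remark}

\section{The range of validity and the invariant form}\label{sec:range}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Choose $v$ with $\Omega(v)>0$, and let $\phi_0$ be the normalized vacuum vector. The vectors $\phi=\sigma_1(rv,0)\phi_0\pm\sigma_1(-rv,0)\phi_0$ have parity $\pm1$. As $r\to\infty$, they satisfy $\langle\cC\phi,\phi\rangle=-8\Omega(v)r^4+O(r^3)$. So $\cC$ has negative spectrum on both eigenspaces of $\Pi$. By the analyticity in Lemma~\ref{lem:spec}, this spectrum fills the half-line. Together with Lemma~\ref{lem:spec}, this proves the first assertion.

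Let $\tilde S_\eps(s)$ be the right-hand side of \eqref{eq:X} with $X=\cos\pi D$. It maps $\cF^\infty$ to $\cF$, and it is holomorphic for $s\notin\frac12\ZZ$, $\Re s\notin\ZZ_{\geq1}$. Like $S_\eps$, it satisfies \eqref{eq:rec}.

Suppose that the second assertion fails. Then there is a strip $n<\Re s<n+1$, with $n\geq1$, containing uncountably many $s\notin\frac12\ZZ$ for which $S_\eps(s)\cF^\infty\subseteq\cF$. For such $s$ and $\phi\in\cF^\infty$, consider the vector $(S_\eps(s)-\tilde S_\eps(s))\phi\in\cF$. By \eqref{eq:rec} and Theorem~\ref{thm:A}, it is annihilated by $\prod_{j=1}^n((s-j)^2-\cC)$ in the distribution sense. This operator is invertible and $\cF^\infty$ is a core for it, so the vector is zero. By the identity theorem, $S_\eps=\tilde S_\eps$ on the whole strip. By \eqref{eq:rec}, it follows that $S_{\eps'}=\tilde S_{\eps'}$ for $1<\Re s<2$, where $\eps'=\eps+n-1$.

Now let $\phi\in\cF^\infty$ have parity $(-1)^{\eps'}$. Near a point of $1+i\RR^\times$ we find, as in \eqref{eq:res}, that $\langle\tilde S_{\eps'}(s)\phi,\phi\rangle$ equals
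\[
-2\psi_{\eps'}(s)\,\Gamma(3-2s)\cos\pi s\ \big\langle((1-s)^2-\cC)^{-1}\phi,\phi\big\rangle
\]
plus a holomorphic function. On both sides of the line $\Re s=1$, the sum agrees with the entire function $\langle S_{\eps'}(s)\phi,\phi\rangle$. So the resolvent has no jump across $(-\infty,0)$ on this eigenspace of $\Pi$. This contradicts the first assertion.
\end{proof}

The half-plane of Theorem~\ref{thm:A} contains the interval $-1<\nu<1$. There we obtain a counterpart of the description of the complementary series in \cite[Section 4]{FWZ}.

\begin{corollary}\label{cor:pos}
Assume that $\fg$ is not odd orthogonal, and let $-1<\nu<1$. Then the operator $W_\nu=\pi^{-1}\cG(s)(\cos\pi D-\Pi\cos\pi s)$ is positive and injective. Let $f\in\mathcal S(\bar N)$, and suppose that its Fourier transform in $t$ is supported in a compact subset of $\RR^\times$. Then, with a positive constant,
\[
\frac{\langle A_\nu f,f\rangle_{L^2(\bar N)}}{g(s)\psi_0(s)}=\const\int_{\RR^\times}\big\|\sigma_\lambda(f)W_\nu^{1/2}\big\|_{\mathrm{HS}}^2\,|\lambda|^{d-\nu}\,d\lambda .
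\]
At zeros and poles of $g\psi_0$, the left-hand side is understood as a limit.
\end{corollary}

\begin{proof}
Positivity is clear on $\cC\leq0$. For $D=\mu>0$, the operator $W_\nu$ acts by
\[
\frac{\Gamma(1-s+\mu)}{\Gamma(s+\mu)}\cdot\frac{\cos\pi\mu-\Pi\cos\pi s}{\sin\pi(s+\mu)} .
\]
If $\mu\in\ZZ$, the last factor is $\tan\frac{\pi s}2$ or $\cot\frac{\pi s}2$, hence positive. If $\mu\in\frac12+\ZZ$, it is a sign independent of $s$. This sign is $+1$, because $W_0$ is a positive scalar by Section~\ref{sec:zero}. The formula follows from Theorem~\ref{thm:A} and the Plancherel formula.
\end{proof}

\section{Complex groups}\label{sec:complex}

Let $\fg$ be complex simple and not symplectic. Now $\omega$ and $\Omega$ are complex, and $\bar N=V\times\CC$. We use the Liouville measure of $\omega+\bar\omega$ on $V$ and Lebesgue measure on $\CC$. Dilations permute the infinite-dimensional irreducible unitary representations of $\bar N$ transitively, so it suffices to treat the representation $\sigma$ of Theorem~\ref{thm:C}.

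Define $\cL$ by \eqref{eq:C} with holomorphic vector fields. Then $\cC=-d\sigma(\cL)$ and $\cC^*=-d\sigma(\bar\cL)$. By the results quoted in Section~\ref{sec:cas}, $\cC$ is normal, and the smooth vectors form a core for all polynomials in $\cC$ and $\cC^*$. We write $\cG'(s)=\Gamma(1-s+D')\Gamma(1-s-D')$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $g(s,s')$ be the scalar factor in the theorem, and put $S(s,s')=\sigma(u^\alpha\bar u^{\alpha'})/g(s,s')$. Theorem~\ref{thm:BS} holds for $\cL$ acting on the exponent $\alpha$, and for $\bar\cL$ acting on $\alpha'$. Hence
\begin{equation}\label{eq:recC}
S(s-1,s')=S(s,s')\big((s-1)^2-\cC\big),\qquad S(s,s'-1)=S(s,s')\big((s'-1)^2-\cC^*\big).
\end{equation}
Raising $\alpha$ alone suffices to continue the kernel, so $u^\alpha\bar u^{\alpha'}/\prod_i\Gamma(\alpha+z_i)$ is entire. Since $z_i\leq1+\frac d2$, the family $S(s)=S(s,s)$ is holomorphic for $\Re s<1$. Its matrix coefficients have polynomial growth in vertical strips.

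For $\alpha=\alpha'$ the kernel is that of the spherical Knapp--Stein operator. By \eqref{eq:c3}, $g(s,s)g(1-s,1-s)$ is a constant multiple of $c(s)c(1-s)$. So on $\Re s=\frac12$, the operator $S(s)$ is a fixed multiple of a unitary operator, and $S(s)S(1-s)$ is constant.

Next we find the behaviour at infinity. The function $\int_\CC|t^2-w|^{2\alpha}e^{-i(t+\bar t)}dt$ satisfies the differential equation in the proof of Lemma~\ref{lem:asym}, both in $w$ and in $\bar w$. It is single-valued on $\CC^\times$. For non-real $\alpha$ it therefore equals
\[
\gamma(\alpha)F_{\frac12-\alpha}(w)F_{\frac12-\alpha}(\bar w)+\gamma_1(\alpha)|w|^{2\alpha+1}F_{\frac32+\alpha}(w)F_{\frac32+\alpha}(\bar w).
\]
Letting $w\to0$ as before, we find
\[
\gamma(\alpha)=\pi\frac{\Gamma(2\alpha+1)}{\Gamma(-2\alpha)},\qquad
\gamma_1(\alpha)=\int_\CC|t^2-1|^{2\alpha}dt=\frac\pi2\,\frac{\Gamma(\alpha+1)\Gamma(-\alpha-\frac12)}{\Gamma(-\alpha)\Gamma(\alpha+\frac32)} .
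\]
On $\Re s=\frac12$, both $|\gamma(\alpha)|$ and $|c(s)|$ are of order $|\Im s|^{-2d-1}$. The coefficient $\gamma_1$ has polynomial growth, and $|\Omega|^{2\alpha+1}$ decreases rapidly by (F3). As in Lemma~\ref{lem:asym}, it follows that $\sigma(|u|^{2\alpha})/\gamma(\alpha)\to(4\pi)^{2d}\Pi$ weakly. By Stirling's formula, this means that $S(s)\Gamma(s)^2/\Gamma(1-s)^2\to\Pi$.

Interpolate as in Step 1 of Proposition~\ref{prop:X}, with $1+\cC\cC^*$ in place of $1+\cC^2$ and without the factor $\Gamma(2-s)^4$. This shows that $S(s)$ is holomorphic on $\cF_{[r]}$ for $\Re s<\frac12$, with polynomial growth. By \eqref{eq:recC}, the function $R(s)=\pi^2S(s)\cG(s)^{-1}\cG'(s)^{-1}$ has period $1$. It is $O(|s|^ne^{2\pi|\Im s|})$ for some $n$. In view of its behaviour at infinity, $R(s)=\Pi(\sin^2\pi s-Y)$ for a constant operator $Y$ commuting with $\Pi$. The relation $S(s)S(1-s)=\const$ becomes
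\[
(\sin^2\pi s-Y)^2=(\sin^2\pi s-\sin^2\pi D)(\sin^2\pi s-\sin^2\pi D').
\]
Comparing coefficients gives $2Y=\sin^2\pi D+\sin^2\pi D'$ and $(\sin^2\pi D-\sin^2\pi D')^2=0$. By normality, $Y=\sin^2\pi D=\sin^2\pi D'$. The reflection formula now gives the theorem on $\cF_{[r]}$ for $s=s'$ and $\Re s<\frac12$.

It remains to extend the range. Let $\mu^2$ lie in the spectrum of $\cC$, with $\Re\mu\geq0$. Since $\sin^2\pi\mu$ is real, either $\mu$ is real or $\mu+\bar\mu\in\ZZ$.

Suppose that $\mu+\bar\mu\in\ZZ$. Then the multiplier is, up to sign, a product of two factors $\Gamma(1-a)/\Gamma(a')$ with $(a,a')=(s\mp\mu,s'\pm\bar\mu)$. Here $a-a'\in\ZZ$, so each factor equals $\pm\Gamma(1-a')/\Gamma(a)$. Moreover $\Re(a+a')=\Re(s+s')$. If this is less than $2$, then one of $a,a'$ has real part less than $1$. So each factor is holomorphic for $\Re(s+s')<2$, and it has polynomial growth in $\mu$ by Stirling's formula.

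Suppose that $\mu$ is real and $2\mu\notin\ZZ$. Then for $s=s'$ the multiplier has a pole at $s=1-\mu$. Holomorphy on $\cF_{[r]}$ excludes $\mu>\frac12$. Consequently the formula holds on the smooth vectors for non-real $s=s'$ with $\Re s<1$. If $0<\mu<\frac12$, only the spectrum near $\mu^2$ produces a singularity near $s=1-\mu$. Since $S(s)$ is holomorphic there, Stieltjes inversion on each eigenspace of $\Pi$ excludes this case too.

Thus $\mu+\bar\mu\in\ZZ$ on the whole spectrum. Both sides of the formula satisfy \eqref{eq:recC}. So it holds for every $s-s'\in\ZZ$ when $\Re s\ll0$, and then for $\Re(s+s')<2$ by analytic continuation.
\end{proof}

\appendix

\section{Structure constants and $c$-functions}\label{app}

\begin{table}[ht]
\small
\begin{tabular}{|l|l|l|l|l|}
\hline
$\fg$&$\sN$&$d$&$(\kappa_1,\kappa_2)$&$\eta$\\\hline
$\fsl(n,\RR)$, $n\geq3$&$0$&$n-2$&$(0,\frac d2)$&--\\\hline
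$\fso(p,q)$, $p\geq q\geq3$, $p+q\geq7$&$y_0Q(y')$&$p+q-4$&$(\frac d2-1,1)$&$\frac{p-q}2$\\\hline
$\fg_{2(2)}$&$y^3$&$2$&$(\frac23,\frac13)$&$\frac13$\\\hline
$\mathfrak f_{4(4)},\mathfrak e_{6(2)},\mathfrak e_{7(-5)},\mathfrak e_{8(-24)}$&$\det$ on $\Herm_3(\mathbb K)$&$3m+4$&$(\frac m2+1,m+1)$&$\frac m2$\\\hline
$\mathfrak e_{6(6)},\mathfrak e_{7(7)},\mathfrak e_{8(8)}$&$\det$ on $\Herm_3(\mathbb K)$&$3m+4$&$(\frac m2+1,m+1)$&$0$\\\hline
\end{tabular}
\medskip
\caption{The non-Hermitian real simple Lie algebras with a Heisenberg grading. The form $Q$ has signature $(p-3,q-3)$. The composition algebra $\mathbb K$ has dimension $m$. It is a division algebra with $m=1,2,4,8$ in the fourth row, and it is split with $m=2,4,8$ in the fifth.}\label{tab}
\end{table}

The restricted root systems of these algebras are reduced. Let $\theta$ be the highest root and $\rho_G$ the half sum of the positive roots, with multiplicities $m_\beta$. The representation $I(\nu)$ embeds into the spherical principal series with parameter $\Lambda=(\alpha+d+1)\theta-\rho_G$. The Gindikin--Karpelevich formula \cite[Chapter VII]{Kna} gives, up to a positive constant,
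\begin{equation}\label{eq:GK}
c(s)=\prod_\beta\frac{\Gamma(\frac12\langle\Lambda,\beta^\vee\rangle)}{\Gamma(\frac12\langle\Lambda,\beta^\vee\rangle+\frac12m_\beta)},
\end{equation}
where $\beta$ runs through the roots of $\mathfrak n$. We always have $\langle\Lambda,\theta^\vee\rangle=\nu$.

For $\fsl(n,\RR)$ and the split algebras of type $E$, the other values $\langle\Lambda,\beta^\vee\rangle$ form the three strings $\alpha+1+\kappa_i,\alpha+2+\kappa_i,\dots,\alpha+d-\kappa_i$ ($i=0,1,2$). The last string is empty for $\fsl(n,\RR)$. Hence
\begin{equation}\label{eq:c1}
c(s)=\frac{\Gamma(s-\frac12)}{\Gamma(s)}\prod_{i=0}^2\frac{\Gamma(\frac{\alpha+1+\kappa_i}2)}{\Gamma(\frac{\alpha+d+1-\kappa_i}2)} .
\end{equation}
In the remaining cases the data are as follows. In the first two, $\theta=e_1+e_2$ in standard coordinates.
\begin{itemize}
\item For $\fso(p,q)$: $\Lambda=(s-1,s,1-\frac d2,2-\frac d2,\dots,-\eta)$, and the short roots have multiplicity $2\eta$.
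\item For the fourth row of the table, the root system is $F_4$. Here $\Lambda=(s-1-m,s+m,-1-\frac m2,-\frac m2)$, and the short roots have multiplicity $m$.
\item For $\fg_{2(2)}$, the values $\langle\Lambda,\beta^\vee\rangle$ with $\beta\neq\theta$ are $\alpha+1$, $\alpha+2$, $3\alpha+4$ and $3\alpha+5$.
\end{itemize}
In each of these cases the product telescopes. With the duplication formula we obtain, up to a positive constant,
\begin{equation}\label{eq:c2}
c(s)=\frac{\prod_{i=0}^3\Gamma(\alpha+z_i)}{\Gamma(\alpha+2)\,\Gamma(\alpha+d)\,\Gamma(s+\eta)\,\Gamma(s-\eta)} .
\end{equation}
For a complex group, the Gindikin--Karpelevich formula reads $c(s)=\prod_\beta\langle\Lambda,\beta^\vee\rangle^{-1}$, with $\Lambda$ as for the split real form. Up to a positive constant, this is
\begin{equation}\label{eq:c3}
c(s)=\frac1\nu\prod_{i=0}^2\frac{\Gamma(\alpha+1+\kappa_i)}{\Gamma(\alpha+d+1-\kappa_i)} .
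\end{equation}

\begin{thebibliography}{FHWZ}
\bibitem[BKZ]{BKZ} L. Barchini, A. C. Kable and R. Zierau, \emph{Conformally invariant systems of differential equations and prehomogeneous vector spaces of Heisenberg parabolic type}, Publ. Res. Inst. Math. Sci. 44 (2008).
\bibitem[Cow]{Cow} M. Cowling, \emph{Unitary and uniformly bounded representations of some simple Lie groups}, in: Harmonic analysis and group representations, Liguori, Naples, 1982.
\bibitem[Fra]{Fra} J. Frahm, \emph{Conformally invariant differential operators on Heisenberg groups and minimal representations}, arXiv:2012.05952.
\bibitem[FHWZ]{FHWZ} J. Frahm, R. van Haastrecht, C. Weiske and G. Zhang, \emph{On the degenerate principal series of $G_{2(2)}$ induced from a Heisenberg parabolic subgroup}, arXiv:2601.20344.
\bibitem[FWZ]{FWZ} J. Frahm, C. Weiske and G. Zhang, \emph{Heisenberg parabolically induced representations of Hermitian Lie groups, Part I: Intertwining operators and Weyl transform}, Adv. Math. 422 (2023); arXiv:2209.04273.
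\bibitem[vH]{vH} R. van Haastrecht, \emph{Induced representations from the Heisenberg parabolic subgroup of $SL(n+2,\mathbb R)$}, arXiv:2610.40102.
\bibitem[HS]{HS} M. Hanzer and G. Savin, \emph{Multiplicity free Weil representations arising from exceptional groups}, arXiv:2411.01243.
\bibitem[Kim]{Kim} T. Kimura, \emph{The $b$-functions and holonomy diagrams of irreducible regular prehomogeneous vector spaces}, Nagoya Math. J. 85 (1982).
\bibitem[Kna]{Kna} A. W. Knapp, \emph{Representation theory of semisimple groups}, Princeton University Press, 1986.
\bibitem[KS]{KS} A. W. Knapp and E. M. Stein, \emph{Intertwining operators for semisimple groups, II}, Invent. Math. 60 (1980).
\bibitem[LR]{LR} E. Lapid and S. Rallis, \emph{On the local factors of representations of classical groups}, in: Automorphic representations, $L$-functions and applications, de Gruyter, 2005.
\bibitem[MR]{MR} Z. Mao and S. Rallis, \emph{A trace formula for dual pairs}, Duke Math. J. 87 (1997).
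\bibitem[NS]{NS} E. Nelson and W. F. Stinespring, \emph{Representation of elliptic operators in an enveloping algebra}, Amer. J. Math. 81 (1959).
\bibitem[Pou]{Pou} N. S. Poulsen, \emph{On $C^\infty$-vectors and intertwining bilinear forms for representations of Lie groups}, J. Funct. Anal. 9 (1972).
\bibitem[SaSh]{SaSh} M. Sato and T. Shintani, \emph{On zeta functions associated with prehomogeneous vector spaces}, Ann. of Math. 100 (1974).
\bibitem[Seg]{Seg} I. E. Segal, \emph{Hypermaximality of certain operators on Lie groups}, Proc. Amer. Math. Soc. 3 (1952).
\bibitem[SS]{SS} M. J. Slupinski and R. J. Stanton, \emph{The geometry of special symplectic representations}, J. Algebra 428 (2015).
\bibitem[Zha22]{Zha22} G. Zhang, \emph{Principal series of Hermitian Lie groups induced from Heisenberg parabolic subgroups}, J. Funct. Anal. 282 (2022).
\bibitem[Zha23]{Zha23} G. Zhang, \emph{Principal series of quaternionic and real split exceptional Lie groups induced from Heisenberg parabolic subgroups}, arXiv:2309.05980.
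\end{thebibliography}

\end{document}
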